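\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Phase Transition for Attracting Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
In the Attracting Random Walks model, $n$ particles move on a fixed connected graph and prefer crowded vertices. Gaudio and Polyanskiy proved that the model needs $\exp(\Omega(n))$ steps to mix when the attraction is strong, and $O(n\log n)$ steps when it is weak. We give a short, self-contained proof of both statements from one elementary inequality for a concave function of the graph distance. Multiplying this function over particles gives slow mixing, and summing it over particles gives fast mixing. The lower bound obtained is of order $e^{n/3}$ on every graph.

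\section{Introduction}
Gaudio and Polyanskiy \cite{GP} proposed Attracting Random Walks (ARW) as a model of how wealth concentrates in a network. Their main result is a phase transition in the mixing time, on any fixed graph, as the strength $\beta$ of the attraction varies. In general the chain is not reversible and no formula for its stationary distribution is known, so a proof has to work with the dynamics.

The two halves of the result face the same obstacle. For slow mixing, particles that stray from a crowded vertex must return to it. For fast mixing, two copies of a particle must find each other. In both cases the relevant distance has some chance of decreasing, but it may increase on average. We therefore replace a distance $r$ by $1-\theta^r$ for a small constant $\theta$. On this scale, a fixed chance of getting one step closer outweighs everything else that can happen.

To use this when $\beta$ is large, the chance of getting closer must not deteriorate with $\beta$. We arrange this by following the chain only while fewer than $n/\beta$ particles have strayed. The attraction that the stray particles exert on one another is then bounded uniformly in $\beta$, and the same $\theta$ works in both regimes.

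Section \ref{sec:model} defines the model, states the two theorems, and discusses earlier work. Section \ref{sec:mixing} contains the proofs.

\section{The Model}\label{sec:model}
\subsection{Definitions and Main Results}
Let $\mathcal{G}=(\mathcal{V},\mathcal{E})$ be a connected simple graph with $k\ge2$ vertices, maximum degree $\Delta$, diameter $D$, and graph distance $\dist$. Label the particles $1,\dots,n$, and let $\sigma_t(a)\in\mathcal{V}$ be the position of particle $a$ at time $t$. One step is performed as follows.
\begin{enumerate}
\item Select a particle $a$ uniformly, independently of the past. Its \emph{options} are the vertex $\sigma_t(a)$ and the neighbors of that vertex.
\item Place particle $a$ at option $v$ with probability proportional to the \emph{weight}
\[
w(v)=\exp\Big(\frac{\beta}{n}\,\#\{b\neq a:\sigma_t(b)=v\}\Big).
\]
\end{enumerate}
The ARW chain is the vector of occupation numbers $X_t(v)=\#\{a:\sigma_t(a)=v\}$. It is irreducible and aperiodic, because $\mathcal{G}$ is connected and every option has positive probability. Write $P$ for its transition matrix and $\pi$ for its stationary distribution, and set
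\[
d(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}},
\qquad
t_{\mathrm{mix}}(\epsilon)=\min\{t:d(t)\le\epsilon\}.
\]
We use three constants that depend only on the graph:
\[
p=\frac{1}{1+e\Delta},\qquad \theta=\frac{p^2}{2},\qquad \gamma=\theta^D.
\]
The following are the two main theorems of \cite{GP}, with explicit bounds.

\begin{theorem}\label{thm:slow}
There is $\beta_+=\beta_+(\mathcal{G})>0$ such that for all $\beta>\beta_+$, $n\ge2$ and $t\ge0$,
\[
d(t)\ge1-\frac1k-t\,e^{-n/3}.
\]
In particular, $t_{\mathrm{mix}}(\epsilon)=\exp(\Omega(n))$ for every fixed $0<\epsilon<1-1/k$.
\end{theorem}

\begin{theorem}\label{thm:fast}
Let $\beta_-=\gamma/4$. For all $|\beta|<\beta_-$, $n\ge1$ and $t\ge0$,
\[
d(t)\le2n\,e^{-\gamma t/(2n)}.
\]
In particular, $t_{\mathrm{mix}}(\epsilon)=O(n\log n)$ for every fixed $\epsilon>0$.
\end{theorem}

Theorem \ref{thm:slow} covers the customary value $\epsilon=1/4$ as well as the value $\epsilon=1/(2k)$ used in \cite{GP}. Theorem \ref{thm:fast} is stated there for $\beta\ge0$; weak repulsion needs no extra argument here.

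\subsection{Connection to Earlier Work}
On a complete graph, the ARW chain records the color counts of the Curie--Weiss Potts Glauber dynamics, whose transition was located by Cuff et al.\ \cite{Cuff}. For general graphs, the proof of slow mixing in \cite{GP} builds an auxiliary chain of independent particles on a path, an idea credited there to Gheissari. It proves a stochastic domination, solves for the stationary distribution of the auxiliary chain, estimates the solution for large $\beta$, and applies Hoeffding's inequality. The proof of fast mixing in \cite{GP} builds a metric from the meeting times of non-interacting walks, compares the interacting walk with the non-interacting one, and applies path coupling. That paper also points to a second proof of fast mixing, in Gaudio's thesis \cite{Gaudio}, which uses variable-length path coupling \cite{HV}.

We keep two ideas from \cite{GP}: a crowd at one vertex is a trap, and two copies of the chain should update the same particle. The auxiliary chain, the comparison with non-interacting walks, and path coupling are no longer needed.

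The tools that replace them are known in other settings. Obtaining contraction from a concave function of the distance goes back at least to Chen and Wang \cite{CW}. Eberle \cite{Eberle} sums such functions over coordinates to treat weakly interacting diffusions, and Section \ref{sec:fast} is a discrete instance of that method; see also \cite{EM,Monmarche} for Markov chains and mean-field jump processes. Bounding a tail through expected products over subsets, as in Section \ref{sec:slow}, is a familiar route to Chernoff bounds \cite{SSS,LL}. No result from these papers is assumed. We use only the coupling inequality and the fact that two distributions $\mu,\mu'$ can be coupled to agree with probability $\sum_v\min\{\mu(v),\mu'(v)\}$ \cite[Section 4.2]{LP}.

\section{Mixing Time on General Graphs}\label{sec:mixing}
The selected particle has at most $\Delta+1$ options. Hence, for any option $v$,
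\begin{equation}\label{eq:p}
\text{if $w(v')\le e\,w(v)$ for all options $v'$, then $v$ is taken with probability at least $p$.}
\end{equation}
For vertices $i$ and $j$, define
\[
\rho(i,j)=1-\theta^{\dist(i,j)}.
\]
Then $\rho(i,i)=0$, and $\frac12\le\rho(i,j)\le1$ when $i\ne j$. Both theorems rest on the next inequality.

\begin{lemma}\label{lem:key}
Let $i\neq j$, and let $I,J$ be random vertices such that $\dist(I,J)<\dist(i,j)$ with probability at least $p^2$. Then
\[
\E\rho(I,J)\le\rho(i,j)-\gamma\le(1-\gamma)\rho(i,j).
\]
\end{lemma}
\begin{proof}
With $r=\dist(i,j)\le D$, we have $\E\,\theta^{\dist(I,J)}\ge p^2\theta^{r-1}=2\theta^r\ge\theta^r+\gamma$. This is the first inequality, and the second holds because $\rho\le1$.
\end{proof}

\subsection{Slow Mixing}\label{sec:slow}
We start all the particles at one vertex $u$ and show that no large set of them is likely to be away at the same time. The one-step estimate is stated first and proved after the theorem. Put
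\[
\eta=\frac{\Delta}{\gamma}\,e^{2-\beta/2}.
\]

\begin{lemma}\label{lem:slow}
Let $\beta>0$ and $n\ge2$, and suppose that fewer than $n/\beta$ particles are away from $u$. If the selected particle is at $i$, then its new position $I$ satisfies
\[
\E\rho(I,u)\le(1-\gamma)\rho(i,u)+\gamma\eta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Since $\gamma$ does not depend on $\beta$, we can choose $\beta_+\ge2$ so that $2e\beta\eta\le e^{-\beta/3}$ for all $\beta>\beta_+$. The $k$ sets $S_u=\{x:x(u)>n/2\}$ are disjoint, so $\pi(S_u)\le1/k$ for some $u$. Start every particle at this $u$. Let $m=\lceil n/\beta\rceil$, and let $T\ge1$ be the first time that at least $m$ particles are away from $u$.

We claim that for every set $A$ of particles and every $t\ge0$,
\begin{equation}\label{eq:moments}
M_t(A):=\E\Big[\mathbf{1}\{T\ge t\}\prod_{a\in A}\rho(\sigma_t(a),u)\Big]\le\eta^{|A|}.
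\end{equation}
At $t=0$ the product is $1$ if $A$ is empty and $0$ otherwise, so the claim holds. Suppose it holds at time $t$ for all $A$. The event $\{T\ge t+1\}$ is determined by $\sigma_0,\dots,\sigma_t$ and is contained in $\{T\ge t\}$. On this event at most $m-1<n/\beta$ particles are away from $u$ at time $t$, so Lemma \ref{lem:slow} applies. Selecting a particle $b\notin A$ leaves the product unchanged, and selecting $b\in A$ changes only the factor indexed by $b$. Therefore
\[
M_{t+1}(A)\le\frac1n\sum_{b\notin A}M_t(A)
+\frac1n\sum_{b\in A}\Big[(1-\gamma)M_t(A)+\gamma\eta\,M_t(A\setminus\{b\})\Big]
\le\eta^{|A|},
\]
which proves \eqref{eq:moments}.

If $T=t$, then for some set $A$ of size $m$ the product in \eqref{eq:moments} is at least $2^{-m}$. Using $\binom nm\le(en/m)^m\le(e\beta)^m$, we get
\[
\Prob(T=t)\le2^m\sum_{|A|=m}M_t(A)\le(2e\beta\eta)^m\le e^{-\beta m/3}\le e^{-n/3}.
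\]
Finally, $T>t$ implies $X_t\in S_u$, because $\beta>2$. Hence
\[
d(t)\ge\Prob(T>t)-\pi(S_u)\ge1-t\,e^{-n/3}-\frac1k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slow}]
Every option has weight at least $1$, and every option other than $u$ has weight at most $e$.

Suppose $i\ne u$, and let $v$ be the next vertex on a shortest path from $i$ to $u$. If $u$ is an option at all, then $v=u$. Thus every option other than $v$ has weight at most $e$, and \eqref{eq:p} gives $\Prob(I=v)\ge p\ge p^2$. Now apply Lemma \ref{lem:key} with $j=J=u$.

Suppose $i=u$. At least $n-1-n/\beta\ge n/2-n/\beta$ other particles are at $u$, so $w(u)\ge e^{\beta/2-1}$. Hence $\E\rho(I,u)\le\Prob(I\ne u)\le e\Delta/w(u)\le\gamma\eta$.
\end{proof}

\subsection{Fast Mixing}\label{sec:fast}
We now run two copies of the labeled process. Existing disagreements between them shrink by Lemma \ref{lem:key}, while new ones appear at a rate proportional to $|\beta|$. The proof of the one-step estimate again follows that of the theorem.

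\begin{lemma}\label{lem:fast}
Let $|\beta|\le1$, and let $\sigma,\sigma'\in\mathcal{V}^n$ differ in $H$ coordinates. Suppose that particle $a$ is selected in both, and write $i=\sigma(a)$ and $j=\sigma'(a)$. Its new positions $I$ and $J$ can be coupled so that
\[
\E\rho(I,J)-\rho(i,j)\le
\begin{cases}
-\gamma&\text{if }i\ne j,\\
2|\beta|H/n&\text{if }i=j.
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $\sigma_0$ be a labeling of an arbitrary state $x$, and let $\sigma'_0$ be a labeling of a sample from $\pi$. At each step, select the same uniform particle in both copies and move it as in Lemma \ref{lem:fast}. The occupation numbers of $\sigma_t$ and $\sigma'_t$ have laws $P^t(x,\cdot)$ and $\pi$. Let $H_t$ be the number of coordinates in which $\sigma_t$ and $\sigma'_t$ differ, and let
\[
R_t=\sum_{a=1}^n\rho(\sigma_t(a),\sigma'_t(a)),\qquad\text{so that}\qquad \frac{H_t}{2}\le R_t\le H_t\le n.
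\]
The first case of Lemma \ref{lem:fast} occurs with probability $H_t/n$. Since $|\beta|<\gamma/4$,
\[
\E[R_{t+1}-R_t\mid\sigma_t,\sigma'_t]\le-\gamma\frac{H_t}{n}+2|\beta|\frac{H_t}{n}\le-\frac{\gamma}{2n}R_t.
\]
Iterating and using the coupling inequality,
\[
\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}\le\Prob(H_t\ge1)\le2\,\E R_t\le2n\Big(1-\frac{\gamma}{2n}\Big)^t\le2n\,e^{-\gamma t/(2n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fast}]
If $i\ne j$, take $I$ and $J$ independent. Since $|\beta|\le1$, any two weights are within a factor $e$ of each other, so \eqref{eq:p} applies to every option. With probability at least $p^2$, therefore, $I$ is the next vertex on a shortest path from $i$ to $j$, and $J=j$. Now apply Lemma \ref{lem:key}.

If $i=j$, the two copies have the same options. At each vertex, the numbers of other particles in $\sigma$ and $\sigma'$ differ by at most $H$. So corresponding weights, and hence also their totals, are within a factor $e^{|\beta|H/n}$. It follows that $\Prob(J=v)\ge e^{-2|\beta|H/n}\,\Prob(I=v)$ for every $v$. We can thus couple $I$ and $J$ to agree with probability at least $e^{-2|\beta|H/n}$, and then $\E\rho(I,J)\le\Prob(I\ne J)\le2|\beta|H/n$.
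\end{proof}

This completes the proofs of both theorems.

\begin{remark}
Our choices give $\beta_+=O(D\log(2\Delta))$, while $\beta_-=\gamma/4$ is exponentially small in $D$. If the size of $\beta_-$ matters, the same coupling can be analyzed with the metric of \cite{GP} in place of $\rho$. This is the expected meeting time of two independent single-particle walks with $\beta=0$; let $L$ be its maximum. For $i\neq j$, one step of both walks lowers it by $1$ in expectation. In the interacting model each option has at least $e^{-|\beta|}$ times its probability at $\beta=0$, so the law of the independent pair $(I,J)$ changes by at most $2|\beta|$ in total variation. The two bounds of Lemma \ref{lem:fast} become $-1+2|\beta|L$ and $2|\beta|LH/n$, and now $H_t\le R_t\le LH_t$. This gives $O(n\log n)$ mixing for all $|\beta|<1/(4L)$. For comparison, the explicit threshold chosen in \cite{GP} is below $1/(4L^2(\Delta+1))$.
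\end{remark}

\section{Conclusion}
Both sides of the phase transition follow from Lemma \ref{lem:key}. It applies everywhere when the attraction is weak, and it applies near a fully occupied vertex when the attraction is strong. As in \cite{GP}, the argument does not decide whether $\beta_-$ and $\beta_+$ can be taken equal.

\end{document}
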